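# A projective plane of constantly curved holomorphic 2-spheres of degree 6 in G(2,5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi, Xie and Xu showed that the "generally ramified" constantly curved holomorphic 2-spheres of degree 6 in $G(2,5)$ form a 2-dimensional semialgebraic set. We construct a second 2-dimensional family, disproving their suggestion that the remaining examples form at most finitely many 1-parameter families. We then classify all such spheres that are ramified at two antipodal points, a class strictly containing theirs. Its moduli space is a real projective plane, the union of a Möbius band (their family) and a disc (the new family).

## 1. Introduction

Call a holomorphic map $\mathbb{CP}^1\to G(2,5)$ of degree 6 with constant Gauss curvature a *sextic sphere*. By Calabi's rigidity theorem ([1]; see [2, Lemma 2.1]), sextic spheres are the curves whose Plücker vector, in a suitable coordinate, satisfies
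$$F(z)=\sum_{k=0}^6F_kz^k\in\Lambda^2\mathbb C^5,\qquad F\wedge F=0,\qquad |F|^2=(1+t)^6,\quad t=|z|^2. \tag{1}$$
Thus the $F_k$ are orthogonal and $|F_k|^2=\binom6k$. The moduli space is the compact Hausdorff quotient of the set (1) by *congruence*, that is, by $U(5)$ and rotations of the sphere.

A sphere is *ramified* where $F'\wedge F'=0$. The antipode of $z$ is $-1/\bar z$.

### Previous results

Jiao and Peng [4] excluded sextic spheres that are "nonsingular" in their sense. Before [2], the only known example was the tangent curve of the Veronese quartic.

Chi, Xie and Xu [2] study sextic spheres whose span $\mathbb P^6$ is *generic*, meaning that every nonzero skew form annihilating it has rank 4. Such a sphere is $GL(5,\mathbb C)$-equivalent to a curve in the Fano threefold $V_5$. It is *generally ramified* if that curve is tangent to the closed $PSL_2$-orbit, and *exceptional transversal* otherwise.

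Let $\mathcal D$ be the set of classes of sextic spheres of the form
$$F=\sum_{0\le i<j\le4}p_{ij}\,z^{i+j-1}\,e_i\wedge e_j, \tag{2}$$
with $e_0,\dots,e_4$ orthonormal and the $p_{ij}$ constant. This is the diagonal family of [2] (see §4.4). The main results of [2] are as follows.

* Every generally ramified sextic sphere lies in $\mathcal D$ [2, Theorem 6.1].
* These spheres are parametrized, in complex conjugate pairs, by a 2-dimensional semialgebraic set $\mathcal M=S/\mathbb Z_2$ [2, Theorems 7.1 and 8.1].

The authors suggest that the exceptional transversal sextic spheres form at most finitely many 1-parameter families [2, §1]. They also ask whether $\mathcal M$ is a disc [2, §8]. Their sequel [3] classifies the sextics in $V_5$ with rational Galois cover. To my knowledge, no sextic sphere outside $\mathcal D$ has been known.

### The new result

For $\alpha\in\mathbb C$ with $|\alpha|\le1$, put $\beta=\sqrt{1-|\alpha|^2}$ and
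$$x_1=\sqrt3\,z,\qquad x_2=\sqrt3\,\alpha z^2+\beta z^3,\qquad x_3=-\sqrt3\,\beta z^2+\bar\alpha z^3 .$$
Let $T_\alpha$ be the curve spanned by the rows of
$$\begin{pmatrix}1&0&\sqrt2\,x_2&x_1x_2+x_3&x_2^2\\0&1&\sqrt2\,x_1&x_1^2&x_1x_2-x_3\end{pmatrix}, \tag{3}$$
and let $\mathcal T$ be the set of classes of the $T_\alpha$.

**Theorem.**

**(A)** Each $T_\alpha$ is a sextic sphere, and $T_\alpha$, $T_{\alpha'}$ are congruent if and only if $\alpha'=\pm\alpha$. For $|\alpha|<1$, the sphere $T_\alpha$ has exactly four ramification points, which are simple and form two antipodal pairs, and $T_\alpha\notin\mathcal D$. For an open dense set of $\alpha$ it is exceptional transversal. The span of $T_0$ is not generic.

**(B)** A sextic sphere is ramified at some pair of antipodal points if and only if it belongs to $\mathcal D\cup\mathcal T$.

**(C)** $\mathcal D$ is a compact Möbius band, $\mathcal T$ is a closed disc, and they meet exactly in their common boundary circle. Hence the moduli space in (B) is homeomorphic to $\mathbb{RP}^2$. Moreover, $\mathcal M$ is a closed disc.

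Part (A) disproves the suggestion in [2], and (C) answers the question asked there. Part (B) makes no genericity assumption on the span. I do not prove that every sextic sphere is ramified at two antipodal points, so the classification with no hypothesis at all remains open.

## 2. The new family

We use the classical model of the twistor space $\mathbb{CP}^3=SO(5)/U(2)\subset G(2,5)$ and its contact structure (compare [5]).

On $\mathbb C^4$, with orthonormal basis $\varepsilon_0,\dots,\varepsilon_3$, let
$$\omega(x,y)=x_0y_3-x_3y_0-x_1y_2+x_2y_1 .$$
Put $V=\ker\omega\subset\Lambda^2\mathbb C^4$ and $\Phi(x)=\{x\wedge y:\omega(x,y)=0\}$. The map $\Phi:\mathbb{CP}^3\to G(2,V)$ is equivariant under $Sp(2)=\{g\in U(4):g^*\omega=\omega\}$.

Writing $\varepsilon_{ij}=\varepsilon_i\wedge\varepsilon_j$, take the orthonormal basis
$$-\varepsilon_{01},\quad \varepsilon_{02},\quad (\varepsilon_{03}+\varepsilon_{12})/\sqrt2,\quad \varepsilon_{13},\quad \varepsilon_{23}$$
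of $V$. For $x=(1,x_1,x_2,x_3)$, the choices $y=(0,-1,0,x_2)$ and $y=(0,0,1,x_1)$ show that $\Phi(x)$ is (3).

**Constant curvature.** The Plücker coordinates of (3), in lexicographic order, are
$$1,\ \sqrt2x_1,\ x_1^2,\ x_1x_2-x_3,\ -\sqrt2x_2,\ -x_1x_2-x_3,\ -x_2^2,\ -\sqrt2x_1x_3,\ -\sqrt2x_2x_3,\ -x_3^2 .$$
Their squared moduli sum to $|x|^4$. For our curve $|x|^2=(1+t)^3$, so $T_\alpha$ satisfies (1).

**Ramification.** The vanishing order of $F'\wedge F'$ is that of the $2\times2$ minors of the derivative of (3). Put $R=\omega(x,x')=x_3'-x_1x_2'+x_2x_1'$. Column operations turn the last three columns of that derivative into
$$\begin{pmatrix}\sqrt2x_2'&R&0\\ \sqrt2x_1'&0&-R\end{pmatrix}.$$
Since $x$ is an immersion, the ramification divisor is the zero divisor of the binary quartic $R$. By equivariance this also holds at infinity. Here
$$R=-2\sqrt3\,z\,\bigl(\beta z^2+i\sqrt3\,(\operatorname{Im}\alpha)z+\beta\bigr).$$
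For $\beta>0$ the roots are $0$, $\infty$, and two distinct purely imaginary numbers with product 1. They form two antipodal pairs.

For a curve (2), the components of $F'\wedge F'$ are constant multiples of $z^2,\dots,z^6$. Such a curve is therefore ramified either everywhere or exactly at $0$ and $\infty$. Thus $T_\alpha\notin\mathcal D$ for $|\alpha|<1$. For $|\alpha|=1$, $T_\alpha$ has the form (2). This also proves the "if" part of (B).

**Congruences.** The substitution $z\mapsto-z$, together with $\operatorname{diag}(1,-1,-1,1)\in Sp(2)$, identifies $T_\alpha$ with $T_{-\alpha}$.

Let $|\alpha|<1$. The four roots of $R$ form a rectangle in a great circle, so a Klein four-group of rotations permutes them simply transitively. Each half-turn in this group fixes the form $R$. Indeed, in a coordinate where it is $\operatorname{diag}(i,-i)$, the quartic $R$ is an eigenvector with nonzero extreme coefficients, and these are multiplied by $i^4=1$.

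The curve $x$ identifies $\mathbb C^4$ unitarily with the $SU(2)$-module $\operatorname{Sym}^3\mathbb C^2$. The map $\omega\mapsto R$ is then the projection
$$\Lambda^2(\operatorname{Sym}^3\mathbb C^2)^*\cong\operatorname{Sym}^4\mathbb C^2\oplus\mathbb C\longrightarrow\operatorname{Sym}^4\mathbb C^2 .$$
So these half-turns preserve $\omega$ and are symmetries of $T_\alpha$.

A congruence between $T_\alpha$ and $T_{\alpha'}$ may therefore be assumed to act by $z\mapsto\zeta z$ with $|\zeta|=1$. It preserves $\mathbb Ce_0$, the line common to the planes $F_0,F_1$, and $\mathbb Ce_4$, the line common to $F_5,F_6$. Hence, up to a unit factor, it matches the $e_0\wedge e_4$ coordinates of the two curves. For $T_\alpha$ this coordinate is
$$z^2\bigl(\sqrt3\beta+(3\alpha-\bar\alpha)z+\sqrt3\beta z^2\bigr).$$
This forces $\zeta^2=1$ and $\alpha'=\pm\alpha$. The case $|\alpha|=1$ is settled in §4.3.

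**The span.** $T_1$ is the Veronese example, whose span is generic [2, §3.1]. Genericity is a Zariski open condition, and the span depends real-analytically on the point $(\alpha,\beta)$ of the sphere $|\alpha|^2+\beta^2=1$. So the span is generic for an open dense set of $\alpha$. For such $\alpha$ with $|\alpha|<1$, the sphere $T_\alpha$ is exceptional transversal, by [2, Theorem 6.1].

Finally, the Plücker coordinates of $T_0$ satisfy $3p_{12}+p_{23}=0$, and this skew form has rank 2.

## 3. Proof of (B)

Let $F$ satisfy (1) and be ramified at $0$ and $\infty$. In this section a subscript on a polynomial denotes a coefficient, and bold letters denote constant unit vectors.

The bivectors $F_0,F_1$ are decomposable and $F_0\wedge F_1=0$. The same holds for $F_5,F_6$. Hence
$$F_0=\mathbf e\wedge\mathbf u_0,\quad F_1=\sqrt6\,\mathbf e\wedge\mathbf u_1,\quad F_5=\sqrt6\,\mathbf v_1\wedge\mathbf f,\quad F_6=\mathbf v_2\wedge\mathbf f,$$
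where $(\mathbf e,\mathbf u_0,\mathbf u_1)$ and $(\mathbf f,\mathbf v_1,\mathbf v_2)$ are orthonormal bases of subspaces $\Pi$ and $\Pi'$. The *mirror* $-z^6F(1/z)$ exchanges the two ends.

In the standard parametrization of [4],
$$\begin{aligned}F&=(\mathbf e+z^2c\,\mathbf u_1+z^2a)\wedge(\mathbf u_0+\sqrt6z\,\mathbf u_1+z^2b)\\&=F_0+F_1z+z^2\bigl(\mathbf e\wedge b-c\,\mathbf u_0\wedge\mathbf u_1-\mathbf u_0\wedge a+z\,\mathbf u_1\wedge d+z^2a\wedge b\bigr).\end{aligned}$$
Here $c$ is a scalar polynomial, $a$ and $b$ are $\Pi^\perp$-valued polynomials, and $d=zcb-\sqrt6a$. Condition (1) becomes
$$|c|^2+|b|^2+|a|^2+|zd|^2+|z^2a\wedge b|^2=15+20t+15t^2+6t^3+t^4. \tag{4}$$

We write $[j,k]$ for the equation given by the coefficient of $z^j\bar z^k$ in (4). Each of $c,b,a,zd,z^2a\wedge b$ has degree at most 4, so $\deg(cb)\le3$. From $[1,1]$ and $[0,0]$,
$$|a_0|^2\le 10/3,\qquad |c_0|^2+|b_0|^2\ge 35/3. \tag{5}$$

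### Step 1: $\mathbf f\perp\Pi$ and $\mathbf e\perp\Pi'$

Orthogonality of $F_0,F_1$ to $F_5,F_6$ means that
$$\langle\mathbf e,\mathbf f\rangle\langle x,y\rangle=\langle\mathbf e,y\rangle\langle x,\mathbf f\rangle\qquad(x\in\Pi,\ y\in\Pi'). \tag{6}$$

Suppose $\langle\mathbf e,\mathbf f\rangle\ne0$. Then (6) gives $\Pi'=L\oplus\Pi^\perp$, where $L=\Pi\cap\Pi'$ is a line. Also $b_4$, the contraction of $F_6$ with $\mathbf e$, is nonzero. So $c=0$ and $\deg a\le3$.

The $\Pi\otimes\Pi^\perp$ components of $F_6$ and $F_5$ are
$$\mathbf e\otimes b_4-\sqrt6\,\mathbf u_1\otimes a_3,\qquad \mathbf e\otimes b_3-\mathbf u_0\otimes a_3-\sqrt6\,\mathbf u_1\otimes a_2,$$
and both lie in $L\otimes\Pi^\perp$. The first gives $L\perp\mathbf u_0$. The second then gives $a_3=0$, so $L=\mathbb C\mathbf e$. By symmetry $L=\mathbb C\mathbf f$. Hence $F_5=\mathbf e\wedge b_3$ and $F_6=\mathbf e\wedge b_4$, and $b_3,b_4$ span $\Pi^\perp$. Since $F_2\perp F_5,F_6$, we get $b_0=0$, contradicting (5).

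So $\mathbf e\perp\mathbf f$. By (6) and symmetry we may assume $\mathbf f\perp\Pi$. Complete $\mathbf f$ to an orthonormal basis $(\mathbf f,\mathbf u_2)$ of $\Pi^\perp$, and in this basis write $b=(p,q)$, $a=(r,s)$, $d=(\delta,\epsilon)$. With $w=rq-sp$,
$$\delta=zcp-\sqrt6r,\qquad \epsilon=zcq-\sqrt6s,\qquad \sqrt6w=p\epsilon-q\delta,\qquad \deg w\le2. \tag{7}$$

Since $\mathbf f$ divides $F_5$ and $F_6$, the polynomials $c,q,s,z\epsilon$ have degree at most 2. So for $k\ge3$ the equation $[j,k]$ involves only the coefficients of
$$X=(p,\ r,\ z\delta,\ z^2w).$$
The assertion $\mathbf e\perp\Pi'$ is equivalent to $\deg p\le2$. Suppose instead that $\deg p\ge3$. Then $c$ is constant.

*Case $c\ne0$.* Here $\deg p=3$ and $r_4=cp_3/\sqrt6\ne0$. The equations $[0,4]$, $[1,4]$, $[0,3]$, $[1,3]$ give $r_0=r_1=p_0=p_1=0$, and so $\delta_0=\delta_1=w_0=w_1=0$. Next $[2,4]$, $[2,3]$, $[3,4]$ give $r_2=p_2=r_3=0$.

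Thus $\delta=0$, and (7) forces $\epsilon=w=0$. Now $[3,3]$ and $[4,4]$ give $|c|=1$. Since $s=zcq/\sqrt6$, we have $\deg q\le1$, and $[2,2]$ gives $|q_1|^2=90$. This contradicts $[1,1]$.

*Case $c=0$.* Here $\deg r\le3$ and $\deg s\le1$. The equations $[0,4]$, $[1,4]$, $[0,3]$ read
$$p_0\bar p_4=0,\qquad p_1\bar p_4+6r_0\bar r_3=0,\qquad p_0\bar p_3+r_0\bar r_3=0 .$$
Hence $p_0=0$ and $r_0r_3=p_1p_4=0$. By (5), $q_0\ne0$. The equations $[1,3]$ and $[2,4]$ read
$$p_1\bar p_3+r_1\bar r_3+6r_0\bar r_2=0,\qquad p_2\bar p_4+6r_1\bar r_3+w_0\bar w_2=0, \tag{8}$$
where $w_0=r_0q_0$.

If $r_0\ne0$, then $r_3=0$ and $w_0\neq0$. Since $X_4\ne0$, (8) gives $p_4\ne0$, and then $p_1=r_2=0$. So $X_3,X_4$ span the first and last coordinate directions. Their orthogonality to $X_2$ gives $w_0=0$, a contradiction.

Hence $r_0=0$, and (8) together with $p_1p_4=0$ gives $p_1=0$ and $r_1r_3=0$. The equations $[0,2]$, $[0,1]$, $[1,2]$ now give
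$$q_2=0,\qquad q_0\bar q_1+s_0\bar s_1=0,\qquad r_1\bar r_2+6s_0\bar s_1=0. \tag{9}$$
If $s_0=0$, then $q_1=0$ and $[1,1]$ gives $|a_1|^2=20$, whereas $[2,2]$ gives $6|a_1|^2\le15$. So $s_0\ne0$, and $\deg(rq)=\deg(sp)\ge3$. If $r_1\ne0$, then $r_3=0$, and this degree equality forces $r_2\ne0$ and $s_1=0$, contradicting (9).

So $r_1=0$, and (9) gives $s_1=q_1=0$. Then $|s_0|^2=10/3$ and $|q_0|^2=35/3$. From $\deg w\le2$ we get $p_4=0$ and $r_3q_0=s_0p_3\ne0$. Now $[3,4]$ gives $r_2=0$, and $[3,3]$ gives $\frac92|r_3|^2=6$. But $[4,4]$ gives $6|r_3|^2\le1$. This contradiction completes Step 1.

### Step 2: $q$ is constant

Suppose $\deg q\ge1$. By (7), $\deg(rq)\le4$ and $\deg(q\delta)\le3$. So $X_4=(0,0,0,w_2)$, whence $w=w_2z^2$ and $X_3=(0,r_3,\delta_2,0)\ne0$. It follows from (7) that $\deg q=1$, that $c$ is constant, and that
$$q_1r_3=p_2s_2,\qquad q_1\delta_2=p_2\epsilon_1,\qquad \sqrt6s_2=cq_1 .$$
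In particular $p_2\ne0$ and $(s_2,\epsilon_1)\ne(0,0)$.

We have $r_0=r_1=0$: use $[0,3]$ and $[1,3]$ if $c\ne0$, and $[1,3]$ and $[2,3]$ if $c=0$. So $z^2$ divides $sp$. Together with $[0,2]$, which reads $p_0\bar p_2+s_0\bar s_2=0$, this gives $p_0=0$ and $s_0s_2=0$.

If $s_0\ne0$, then $s_2=p_1=0$ and $[1,2]$ reads $\epsilon_0\bar\epsilon_1=0$, which is false. So $s_0=0$, and $[0,1]$ gives $q_0=0$.

Thus $a_0=b_0=0$ and $|c|^2=15$. From $[2,2]$ and $[3,3]$,
$$6|a_1|^2=|d_1|^2\le15,\qquad |cb_1|=|d_2+\sqrt6a_2|\le\sqrt6+\sqrt{90}<12 .$$
So $|a_1|^2+|b_1|^2<20$, contradicting $[1,1]$.

### Step 3: the reduced system

Apply Step 2 to the mirror as well. The space $E=\{\mathbf e,\mathbf f\}^\perp$ then has orthonormal bases $(\mathbf u_i)$ and $(\mathbf v_j)$, and there are constants $q,q'\ge0$, such that
$$F=\mathbf e\wedge u+z^2(p\,\mathbf e\wedge\mathbf f-\eta)+z^4v\wedge\mathbf f,$$
$$u=\mathbf u_0+\sqrt6z\,\mathbf u_1+qz^2\mathbf u_2,\qquad v=q'\mathbf v_0+\sqrt6z\,\mathbf v_1+z^2\mathbf v_2,$$
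$$\eta=c\,\mathbf u_0\wedge\mathbf u_1+s\,\mathbf u_0\wedge\mathbf u_2-z\epsilon\,\mathbf u_1\wedge\mathbf u_2 .$$
Put $\kappa=15-q^2$ and $\kappa'=15-q'^2$. Then
$$u\wedge v=p\,\eta,\qquad |p|^2+|\eta|^2=\kappa+20t+\kappa't^2. \tag{10}$$
The mirror replaces $(u,v,p,\eta)$ by $(v,u,p,-\eta)$, each with its three coefficients reversed.

Let $g_{ij}=\langle\mathbf v_j,\mathbf u_i\rangle$, a unitary matrix. The $\mathbf u_i$-component of $v$ is $v^{(i)}=q'g_{i0}+\sqrt6g_{i1}z+g_{i2}z^2$, and (10) gives
$$v^{(1)}-\sqrt6z\,v^{(0)}=pc,\qquad v^{(2)}-qz^2v^{(0)}=ps,\qquad qz\,v^{(1)}-\sqrt6\,v^{(2)}=p\epsilon. \tag{11}$$
Taking the squared norm of $p_0\eta_1+p_1\eta_0=\sqrt6(\mathbf u_0\wedge\mathbf v_1+q'\mathbf u_1\wedge\mathbf v_0)$, and using (10) and $q'^2\le15$, we obtain
$$20|p_0|^2+\kappa|p_1|^2-4|p_0p_1|^2\le6(1+q')^2<143. \tag{12}$$

### Step 4: $q,q'>0$

By symmetry it suffices to exclude $q=0$. In that case $\epsilon=-\sqrt6s$, so $\deg s\le1$, $|s_0|^2\le10/3$ and $|s_1|^2\le5/2$. Also $p_2\eta_2=0$, that is, $p_2c_2=p_2s_1=0$. So $[0,2]$ gives $p_0p_2=c_0c_2=0$. The equations $[0,1]$ and $[1,2]$ are
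$$p_0\bar p_1+c_0\bar c_1+s_0\bar s_1=0,\qquad p_1\bar p_2+c_1\bar c_2+6s_0\bar s_1=0 .$$

If $c_0=0$, then $|p_0|^2\ge35/3$ and $|p_1|^2\le5/7$, contradicting (12). So $c_0\ne0$ and $c_2=0$. It follows that $s_0s_1=0$ and $p_1p_2=0$.

Suppose $p_0\ne0$. Then $p_2=0$, and (11) gives
$$g_{02}=0,\quad g_{22}=p_1s_1,\quad q'g_{10}=p_0c_0,\quad q'g_{20}=p_0s_0 .$$
Orthogonality of the first and last columns of $g$ gives $g_{12}=0$. So $\mathbf v_2\parallel\mathbf u_2$, and $ps=v^{(2)}$ is a nonzero multiple of $z^2$. This is impossible, since $p_0\neq0$ and $\deg s\le1$.

Hence $p_0=c_1=0$ and $v(0)\in\mathbb C\mathbf u_0$. If $s_0=0$, then $|p_1|^2\ge35/2$, contradicting (12). So $s$ is a nonzero constant and $\kappa'=|p_2|^2$. Two cases remain.

* If $p_2\ne0$, then $p_1=0$ and $|s_0|^2=10/3$. By (11), $|g_{11}|=|q'g_{00}|=q'$, so $q'\le1$ and $|p_2|^2\ge14$. Then $|g_{22}|=|p_2s_0|>1$, which is impossible.
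* If $p_2=0$, then $q'\ne0$, so $\mathbf v_0\parallel\mathbf u_0$ and $v^{(0)}$ is constant. Then (11) gives $\deg v\le1$, which is impossible.

Thus $q,q'>0$. In particular $\deg c\le1$ by (7).

### Step 5: if $p_0p_2=0$, then $F\in\mathcal D$

By symmetry assume $p_2=0$. Then $\mathbf v_2\parallel\mathbf u_2$ by (10).

*Suppose $p_0\ne0$.* By (11), $s=s_2z^2$ and $\epsilon=\epsilon_1z$. Hence $\epsilon_1=qc_0$, $\sqrt6s_2=qc_1$ and $|p|^2+|c|^2=\kappa+20t$. So there is $\lambda\in[0,1)$ with
$$|c_0|^2=\kappa\lambda,\quad |p_0|^2=\kappa(1-\lambda),\quad |p_1|^2=20\lambda,\quad |c_1|^2=20(1-\lambda),$$
$$\kappa'=q^2\bigl(\kappa\lambda+\tfrac{10}3(1-\lambda)\bigr).$$
By (11), $|p_0c_0|=q'|g_{10}|$ and $|p_1c_1|=6|g_{01}|$, where $|g_{01}|=|g_{10}|\le1$. Thus $\lambda\le0.1$ or $\lambda\ge0.9$, and $\kappa=10q'/3$ if $\lambda>0$.

The left side of (12) equals $20\kappa(1-2\lambda)^2$. So $12.8\,\kappa\le6(1+q')^2<143$, and $q^2>3.8$.

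* If $\lambda\le0.1$, then $\kappa'\ge3q^2>11.4$, so $q'<2$. Hence $\kappa<5$, $q^2>10$ and $\kappa'>30$, which is absurd.
* If $\lambda\ge0.9$, the mirror of (12) gives $18\kappa'<143$, so $\kappa'<8$. Hence $q'>2.6$, $\kappa>8$ and $\kappa'>3.8\cdot7.2$, a contradiction.

So $p_0=0$, and (10) gives $\mathbf v_i\parallel\mathbf u_i$ for all $i$. If $p_1\ne0$, then $\eta=u\wedge v/(p_1z)$, and $F$ has the form (2) in the basis $(\mathbf e,\mathbf u_0,\mathbf u_1,\mathbf u_2,\mathbf f)$.

It remains to exclude $p=0$. In that case $u\wedge v=0$, so $q=q'=1$, and
$$|c_0|^2=14-|\epsilon_0|^2/6>0,\qquad |\epsilon_1|^2=14-|c_1|^2/6>0 .$$
By $[0,2]$ one of $c_1,\epsilon_0$ vanishes, and by $[0,1]$ or $[1,2]$ so does the other. Then $[1,1]$ gives $20=|c_0-\epsilon_1|^2/6\le56/6$, which is false.

### Step 6: if $p_0p_2\ne0$, then $F\in\mathcal T$

By rotating $z$ and changing the phases of the basis vectors, we make $p_0$, $p_2$ and $s_2$ nonnegative. Equation $[0,2]$ reads $p_0p_2+s_0s_2=0$. So for some $\theta>0$ and $\sigma\in\mathbb C$,
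$$s=-p_0/\theta+\sigma z+\theta p_2z^2,\qquad c_1=\sqrt6\,\theta p_2/q,\qquad \epsilon_0=\sqrt6\,p_0/\theta .$$
The equations $[1,0]$ and $[1,2]$ give
$$c_1\bar c_0=p_0(\sigma/\theta-p_1),\qquad \epsilon_0\bar\epsilon_1=-p_2(p_1+\theta\sigma).$$
Comparing coefficients in (11), we find
$$\begin{aligned}g_{02}&=-\theta p_2^2/q,& g_{20}&=-p_0^2/(\theta q'),\\ \sqrt6\,p_2\,g_{01}&=g_{02}(p_1+\sigma/\theta),&\sqrt6\,p_0\,\bar g_{12}&=g_{02}(p_1+\theta\sigma),\\ \sqrt6\,p_2\,\bar g_{10}&=q\,g_{20}(p_1-\sigma/\theta),&\sqrt6\,p_0\,g_{21}&=q'g_{20}(p_1-\theta\sigma).\end{aligned} \tag{13}$$
The relation $\sqrt6\sigma=qc_0-\epsilon_1$ becomes
$$6p_0p_2\bar\sigma=q^2q'g_{20}(p_1-\sigma/\theta)-q\,g_{02}(p_1+\theta\sigma). \tag{14}$$

**We claim that $g_{02}=g_{20}$.** The mirror has matrix $g^*_{ij}=\bar g_{2-j,2-i}$. Since $g_{02}^*<0$, it satisfies the same normalization, with parameters $\theta^*$ and $\sigma^*$. Comparing (13) with its mirror gives
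$$\theta\theta^*=g_{02}/g_{20},\qquad \sigma^*/\theta^*=\theta\sigma,\qquad \theta^*\sigma^*=\sigma/\theta .$$
This proves the claim if $\sigma\ne0$.

Suppose $\sigma=0$. Unitarity gives
$$|g_{01}|^2-|g_{10}|^2=g_{20}^2-g_{02}^2=|g_{12}|^2-|g_{21}|^2. \tag{15}$$
If $p_1=0$, the claim follows at once. If $p_1\ne0$, then (14) gives $g_{02}=qq'g_{20}$. The three members of (15) then have the signs of $q'-1$, $1-qq'$ and $q-1$ respectively. So $q=q'=1$, and the claim again holds.

Consequently
$$g_{02}=g_{20}=-p_0p_2/\sqrt{qq'},\qquad \theta^2=qp_0^2/(q'p_2^2),\qquad \theta^*=1/\theta,\qquad \sigma^*=\sigma .$$
The equations $[0,0]$, $[1,1]$ and their mirrors now read
$$\kappa=p_0^2+\frac{q'}qp_2^2+\frac{qq'}6|p_1-\sigma/\theta|^2,\qquad \kappa'=p_2^2+\frac q{q'}p_0^2+\frac{qq'}6|p_1-\theta\sigma|^2, \tag{16}$$
$$\frac{qq'}6\bigl(20-|p_1|^2-|\sigma|^2\bigr)=p_0^2+q'^2p_2^2=p_2^2+q^2p_0^2. \tag{17}$$
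The last equality is equivalent to
$$\theta^2(q-1/q)=q'-1/q'. \tag{18}$$

Since $g$ is unitary and $g_{02}=g_{20}$, the cofactors of these two entries agree, so $g_{01}g_{12}=g_{10}g_{21}$. Together with (15), this gives a unit complex number $\zeta$ with $g_{01}=-\zeta g_{10}$ and $g_{21}=-\zeta g_{12}$. By (13),
$$p_1+\sigma/\theta=\zeta q\,\overline{(\sigma/\theta-p_1)},\qquad p_1+\theta\sigma=\zeta q'\,\overline{(\theta\sigma-p_1)}. \tag{19}$$

Suppose $q=q'=1$. Then (19) gives $\operatorname{Re}(p_1\bar\sigma)=0$, and (16) gives $\sigma=0$ or $\theta=1$. By (16) and (17),
$$84=6(p_0^2+p_2^2)+|p_1|^2+|\sigma|^2=20,$$
which is false. So by (18), $q-1$ and $q'-1$ are nonzero and have the same sign.

*If $\sigma\ne0$*, substituting (19) into (14) gives $\zeta\sqrt{qq'}\,(\theta+1/\theta)=6$, so $\zeta=1$. The real parts of (19) if $\operatorname{Re}\sigma\neq0$, and the imaginary parts otherwise, give
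$$\frac{q-1}{q+1}=\theta^{\pm2}\,\frac{q'-1}{q'+1}.$$
For either sign, eliminating $\theta$ by (18) gives $q+1/q=q'+1/q'$. Hence $q=q'$, $\theta=1$ and $q=3$.

*If $\sigma=0$*, then (19) gives $p_1=0$. By (16), $q\kappa=q'\kappa'=N$, where $N=qp_0^2+q'p_2^2$. By (17),
$$\tfrac{20}3qq'=(1+q^2)p_0^2+(1+q'^2)p_2^2\ge2N .$$
If $q\ne q'$, then $q\kappa=q'\kappa'$ gives $q^2+qq'+q'^2=15$. So $N=qq'(q+q')>\sqrt{15}\,qq'$, a contradiction. Hence $q=q'$, $\theta=1$ and $2p_0^2=15-q^2$. Then $20q^2=3(1+q^2)(15-q^2)$, so $q=3$.

In both cases $q=q'=3$, $\theta=1$, $p_0=p_2$ and $\sigma+p_1=3\,\overline{(\sigma-p_1)}$. Write $\sigma-p_1=2\bar\alpha$ and $p_0=\sqrt3\beta$. Then (16) gives $|\alpha|^2+\beta^2=1$, and
$$p=\sqrt3\beta+(3\alpha-\bar\alpha)z+\sqrt3\beta z^2,\qquad s=-\sqrt3\beta+(3\alpha+\bar\alpha)z+\sqrt3\beta z^2,\qquad c=\sqrt6\alpha+\sqrt2\beta z .$$
So $u$, $p$ and $\eta$ are those of $T_\alpha$. By (10), the $v$ of $T_\alpha$ is $v+mu$ for a constant $m$. Its first and last coefficients are orthogonal, so $g_{02}(m+9\bar m)=0$, and $m=0$. Thus $F=T_\alpha$, which proves (B). ∎

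## 4. Proof of (C)

The notation of this section is independent of that of §3.

### 4.1. Equations for $\mathcal D$

For a curve (2), the norm condition in (1) says
$$|p_{01}|=|p_{34}|=1,\qquad |p_{02}|^2=|p_{24}|^2=6,$$
$$|p_{03}|^2+|p_{12}|^2=|p_{14}|^2+|p_{23}|^2=15,\qquad |p_{04}|^2+|p_{13}|^2=20 .$$
If $p_{04}=0$, the Plücker relations give $|p_{03}|=|p_{14}|=1$. Then $p_{02}p_{13}=p_{01}p_{23}+p_{03}p_{12}$ gives $\sqrt{120}\le2\sqrt{14}$, which is false. So $p_{04}\ne0$.

A diagonal unitary matrix therefore brings $F$ to a unique normal form with
$$p_{01}=p_{34}=1,\quad p_{02}=p_{24}=\sqrt6,\quad p_{04}=\sqrt Y>0,\quad p_{14}=P,\quad p_{03}=Q .$$
The Plücker relations are then equivalent to
$$p_{12}=\sqrt{6/Y}\,(P-1),\qquad p_{23}=\sqrt{6/Y}\,(Q-1),\qquad p_{13}=(PQ-1)/\sqrt Y .$$
So the normal forms make up the set $\Sigma$ of solutions $(P,Q,Y)$, with $Y>0$, of
$$Y(15-|Q|^2)=6|P-1|^2,\quad Y(15-|P|^2)=6|Q-1|^2,\quad Y(20-Y)=|PQ-1|^2. \tag{20}$$

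Two components of $F'\wedge F'$ are nonzero multiples of $(P-3)z^3$ and $(Q-3)z^5$. So, except at the single point $P=Q=3$, the curve is ramified exactly at $0$ and $\infty$, and every congruence preserves this pair of points.

A congruence fixing both points preserves the planes $F_0,F_1,F_5,F_6$, so it is diagonal and preserves the normal form. The substitution $z\mapsto1/z$, $e_i\mapsto e_{4-i}$ gives the *swap* $P\leftrightarrow Q$. Hence $\mathcal D=\Sigma/\text{swap}$.

### 4.2. The quotient by conjugation

Write
$$P=(A+B)+i(C+D),\qquad Q=(A-B)+i(C-D),\qquad |P|^2=m+n,\qquad |Q|^2=m-n .$$
Put $x=m-9$, $y=Y-4$, $k=(Y-6)/6$ and $\mu=1-k^2=Y(12-Y)/36$.

The first two equations of (20) say that $12A=36-6y+(10+y)x$ and $B=-kn/2$. The third equation and the definitions of $m$ and $n$ then become
$$4C^2=\Delta+\mu n^2,\qquad 4D^2=\Gamma-n^2,\qquad 4CD=\nu n, \tag{21}$$
where, with $\ell=12y-(16+y)x$,
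$$\begin{aligned}\Delta&=100-(x+8)^2-(y-6)^2=\ell-(x^2-xy+y^2),\\ \Gamma&=4m-4A^2-\Delta=Yx\ell/36,\\ \nu&=2(1+kA)=\bigl(6y(8-y)+(y-2)(y+10)x\bigr)/36 .\end{aligned}$$
Let $\Omega=\{(x,y):x\ge0,\ \Delta\ge0\}$. This is a circular segment, bounded by the *chord* $x=0$, $0\le y\le12$, and the *arc* $\Delta=0$.

**Lemma 1.** Suppose $x>0$, $\ell\ge0$ and $0<y\le8$. Then $\nu>0$. If also $\Delta\le0$, then $\nu^2>\mu\Gamma$.

*Proof.* We have $Y^2(12-Y)\le256$ and $x\ell\le36y^2/(16+y)$. Hence $36\sqrt{\mu\Gamma}\le96y/\sqrt{16+y}$. This is less than $24y$, and less than $22y$ when $y\ge4$.

* For $y\le2$, the bound $x\le3y/4$ gives $36\nu\ge y(33+\frac34y^2)$.
* For $2\le y\le4$, we have $36\nu\ge6y(8-y)\ge24y$.
* For $4\le y\le8$, clearly $\nu>0$. If $\Delta\le0$, then $(x+8)^2\ge96$, so $x>7/4$. Hence $36\nu-22y\ge-\frac{17}4y^2+40y-35>0$. ∎

**Lemma 2.** The map $(x,y)$ induces a homeomorphism from $\Sigma/\langle\text{swap},\text{conjugation}\rangle$ onto $\Omega$. Moreover, $n=0$ exactly over $\partial\Omega$.

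*Proof.* On $\Sigma$ we have $n^2\le\Gamma$, so $x\ell\ge0$.

If $x<0$, then $\ell\le0$. This gives $0<Y<4$, $|x|<4$ and $0<\mu<1$. Hence
$$0\le4C^2\le\Delta+\mu\Gamma=\ell\,(1+\mu Yx/36)-(x^2-xy+y^2)<0,$$
which is absurd. If $x=0$, then $n=0$ and $\Delta=4C^2\ge0$.

Now let $x>0$, so that $\ell\ge0$ and $y>0$. Suppose $\Delta\le0$ and $n\ne0$. Then (21) gives $\mu\ge0$, so $y\le8$, and
$$\nu^2n^2=16C^2D^2\le\mu n^2\Gamma .$$
This contradicts Lemma 1. So $\Delta\le0$ forces $n=0$ and $\Delta=0$.

Thus $\Sigma$ maps into $\Omega$, with $n=0$ over $\partial\Omega$. In particular $4\le Y\le16$, and $\Sigma$ is compact.

Conversely, on $\Omega$ we have $\ell\ge\Delta\ge0$, so $\Gamma\ge0$. On $\partial\Omega$ we have $\Delta\Gamma=0$, so (21) is solvable with $n=0$. In the interior $\Delta,\Gamma>0$, so $n\ne0$, and (21) requires
$$(\Delta/n^2+\mu)(\Gamma-n^2)=\nu^2$$
with both factors nonnegative. On that range of $n^2$ the left side decreases strictly from $+\infty$ to $0$. So there is exactly one solution $n^2$.

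Hence each point of $\Omega$ is attained, and it determines $C^2$, $D^2$, $n^2$ and $CDn$. The swap negates $(D,n)$, and conjugation negates $(C,D)$. So each fibre is a single orbit. A continuous bijection of compact Hausdorff spaces is a homeomorphism. ∎

### 4.3. The Möbius band

The function $\xi=C+iDn$ is invariant under the swap and odd under conjugation. Where $\xi=0$, conjugation acts as the identity or as the swap. By Lemma 2,
$$h=\xi^2=C^2-D^2n^2+\tfrac i2\nu n^2$$
is a continuous function on $\Omega$, and
$$\mathcal D\cong\{(x,y,\xi)\in\Omega\times\mathbb C:\ \xi^2=h(x,y)\}.$$
The function $h$ vanishes on the arc and equals $\Delta/4>0$ on the open chord. In the interior, $\operatorname{Im}h$ has the sign of $\nu$.

By Lemma 1, the interior zeros of $\nu$ lie on the increasing graph
$$x=\frac{6y(y-8)}{(y+10)(y-2)},\qquad y>8,$$
across which $\nu$ changes sign. Along the part of this graph in $\Omega$, the function $\Delta$ decreases strictly from $32$ to $0$. On the graph we also have $k>1$, $A=-1/k$ and $CD=0$.

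Since $4C^2+4\mu D^2=\Delta+\mu\Gamma$ and $\mu<0$, the value of $h$ at an interior point of the graph is real and has the sign of
$$k^{-2}(\Delta+\mu\Gamma)=\Delta-4(1-k^{-2})(m-k^{-2}).$$
This expression decreases strictly from $32$ to a negative value. So $h$ has exactly one interior zero $o$, and its winding number around $o$ is $\pm1$.

Identify the $(x,y)$-plane with $\mathbb C$ by an affine coordinate $\tau$ centred at $o$, oriented so that $h/\tau$ has winding number $0$. Then $h/\tau$ has a continuous square root $\rho$ on $\Omega\setminus(\text{arc}\cup\{o\})$. The map $\xi\mapsto\xi\sqrt\Delta/\rho$, extended by $0$, is a homeomorphism
$$\mathcal D\cong\{(\tau,\xi):\ \tau\in\Omega,\ \xi^2=\Delta\tau\}.$$

The right side is the image of the closed disc $\{w:w^2\in\Omega\}$ under $w\mapsto(w^2,w\sqrt\Delta)$. This map identifies $w$ with $-w$ along the two disjoint boundary intervals over the arc, and is otherwise injective. Hence $\mathcal D$ is a Möbius band whose boundary lies over the chord.

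Over the chord, $n=B=D=0$, so $P=Q$ and $|P|=3$. For $|\alpha|=1$, the curve $T_\alpha$ has
$$P=\frac{p_{02}p_{14}}{p_{01}p_{24}}=3\alpha^2,\qquad Q=\frac{p_{03}p_{24}}{p_{02}p_{34}}=3\alpha^2 .$$
So these curves form exactly $\partial\mathcal D$, and $\alpha^2$ is a complete invariant for them. This finishes the proof of (A).

By (A), $\alpha^2$ identifies $\mathcal T$ with the closed unit disc, and $\mathcal D\cap\mathcal T=\partial\mathcal D=\partial\mathcal T$. Therefore $\mathcal D\cup\mathcal T\cong\mathbb{RP}^2$.

### 4.4. Comparison with [2]

All the $p_{ij}$ are nonzero on $\Sigma$. Indeed, $4\le Y\le16$ gives $|PQ-1|\ge8$, so $p_{13}$, $P$ and $Q$ are nonzero. If $P=1$ or $Q=1$, then (20) gives $Y=53/3>16$, which is impossible.

Invertible diagonal matrices rescale the ratios $p_{03}/p_{12}$, $p_{04}/p_{13}$ and $p_{14}/p_{23}$ independently. So one of them carries $F$ into the span of the Veronese example, with the same tangent line at $z=0$. Thus $\mathcal D$ is precisely the diagonal family of [2, Definition 6.1], and all its members are generally ramified.

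The coordinates of the set $S$ in [2, §8] are equivalent to the moduli of these three ratios, hence to $(x,y,n)$. The involution of $S$ is $n\mapsto-n$. By Lemma 2, $\mathcal M=S/\mathbb Z_2\cong\Omega$, which is a closed disc. This proves (C). ∎

## References

[1] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953), 1–23.

[2] Q.-S. Chi, Z. Xie and Y. Xu, *Fano 3-folds and classification of constantly curved holomorphic 2-spheres of degree 6 in the complex Grassmannian G(2,5)*, arXiv:2208.08525.

[3] Q.-S. Chi, Z. Xie and Y. Xu, *Classification of sextic curves in the Fano 3-fold $\mathcal V_5$ with rational Galois covers in $\mathbb P^3$*, arXiv:2504.14168.

[4] X. Jiao and J. Peng, *Classification of holomorphic spheres of constant curvature in complex Grassmann manifold $G_{2,5}$*, Differential Geom. Appl. 20 (2004), 267–277.

[5] R. L. Bryant, *Conformal and minimal immersions of compact surfaces into the 4-sphere*, J. Differential Geom. 17 (1982), 455–473.
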